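\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qstn}[thm]{Question}
\newtheorem{stng}[thm]{Setting}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cf}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Canonical singularities of moduli of sheaves]
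{Canonical singularities of moduli of stable sheaves
on elliptic surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a regular elliptic surface with $\kappa(X)=1$,
$\chi(\sO_X)=d$ and $\Lambda$ multiple fibers, and let $M$ be a moduli
scheme of rank-two stable sheaves on $X$ with trivial determinant.
Yamada proved that a sheaf which is stable on the generic fiber is at
worst a canonical singularity of $M$ if $\Lambda\le 4(d+2)/7$ or
$\Lambda\le2$.

(A) We give a short proof of her theorem, valid for $\Lambda\le d+2$.
It rests on the fact that, for a traceless $2\times2$ matrix $\varphi$,
the operator $(\ad\varphi)^2$ is a scalar on
$\mathfrak{sl}_2/\langle\varphi\rangle$.

(B) We construct such singular points, and show that the underlying
rank estimate is attained when $d=1$ and $\Lambda=4$.
\end{abstract}
\maketitle

\section{Introduction}

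Let $X$ be a smooth complex projective surface with canonical divisor
$K$ and an ample divisor $H$. Write $M(c_2)$ for the moduli scheme of
$H$-stable torsion-free sheaves of rank two with trivial determinant and
second Chern class $c_2$. Anyone who wants to read off the Kodaira
dimension of $M(c_2)$ from its canonical divisor meets the following
question.

\begin{qstn}
Which singular points of $M(c_2)$ are canonical?
\end{qstn}

Yamada \cite{Y2} studied it for the surfaces below.

\begin{stng}\label{stng}
The surface $X$ is minimal, with $\kappa(X)=1$ and $q(X)=0$. The singular
fibers of its elliptic fibration $\pi:X\to\PP^1$ have type $I_1$ or
$mI_0$. The multiple fibers are $m_1F_1,\dots,m_\Lambda F_\Lambda$, the
fiber class is $\cf$, and $d=\chi(\sO_X)\ge1$. The divisor $H$ is
\emph{$c_2$-suitable}: $D\cdot H$ and $D\cdot\cf$ have the same sign
whenever $D^2\ge-c_2$ and $D\cdot\cf\ne0$.
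\end{stng}

As in \cite{Y2}, a sheaf $E\in M(c_2)$ is \emph{of Case I} if its
restriction $E_\eta$ to the generic fiber $X_\eta$ has no line subbundle
of degree zero. Let $b=b(E)$ be the dimension of the space
$\Hom(E,E(K))^\circ$ of traceless homomorphisms, and let
$n=\dim\Ext^1(E,E)$. Deformation theory gives
\begin{equation}\label{eq:formal}
\widehat{\sO}_{M(c_2),E}\simeq
\CC[[t_1,\dots,t_n]]/(\Phi_1,\dots,\Phi_b),
\end{equation}
where the $\Phi_i$ have order at least two. One calls $E$
\emph{obstructed} if $b>0$. Every singular point is obstructed.

\begin{thm}[Theorem \ref{thm:rank}, Proposition \ref{prop:exist}]
\label{thm:main}
In Setting \ref{stng}, let $E\in M(c_2)$ be an obstructed sheaf of
Case I.

{\rm(1)} The quadratic part of any nontrivial $\CC$-linear combination
of $\Phi_1,\dots,\Phi_b$ has rank
\[ R\ \ge\ 2b+2(d+3-\Lambda). \]
In particular, $R\ge2b+1$ if $\Lambda\le d+2$.

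{\rm(2)} If $\Lambda\le d+2$, then $M(c_2)$ is a normal local complete
intersection at $E$, and $E$ is a canonical singularity.

Moreover, for all invariants $(d;m_1,\dots,m_\Lambda)$ compatible with
$\kappa=1$ and satisfying $\Lambda\le6d$, some surface with these
invariants carries such sheaves for every $c_2\gg0$.
\end{thm}

This contains the main theorem of \cite{Y2}. There, $R\ge2b+1$ and (2)
are proved when $\Lambda\le4(d+2)/7$ or $\Lambda\le2$
\cite[Thm.~6.1]{Y2}, and existence is stated for $\Lambda\le2d+2$
\cite[Prop.~8.1]{Y2}.

The summary of these results in \cite[Thm.~1.3]{Y2}, repeated in
\cite{Y3}, prints the first hypothesis as $\Lambda\le7(d+2)/4$, with the
fraction inverted. In that form the statement is false:
Example \ref{ex:sharp} has $d=1$, $\Lambda=4$ and $R=2b$. We make no
claim about (2) when $\Lambda>d+2$.

\subsection{Plan of the paper}
The number $R$ is the rank of the map induced on $\Ext^1(E,E)$ by
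$\ad f$, for some $f\in\Hom(E,E(K))^\circ$. We bound it in two steps.
First, the rank does not increase when $E$ is replaced by a vector bundle
that is semistable on every fiber. Second, for such a bundle, $\ad f$ is
a factor of the multiplication by one section $s$ of a line bundle on a
rank-two sheaf $G$. Riemann--Roch gives $h^1(G(K))\ge6d$, and each fiber
in the divisor of $s$ lowers the rank by at most two.

Section \ref{sec:back} collects the standard facts we use.
Section \ref{sec:crit} proves the criterion for canonical singularities,
Section \ref{sec:rank} carries out the two steps, and
Section \ref{sec:sing} deduces (1) and (2). Section \ref{sec:two} is a
brief application, on which nothing else depends.
Section \ref{sec:ex} contains the examples.

\subsection{Background and earlier work}
Friedman \cite{F1} described the general member of $M(c_2)$ by means of a
double cover of $X$. Yamada treated the singularities, first for Enriques
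surfaces \cite{Y1} and then in Setting \ref{stng}.

The overall strategy here is that of \cite{Y2}. So are the statement of
Theorem \ref{thm:crit}, the idea of proving it by a blow-up and an
induction which discards the smooth equations, and the use of the image
of $\ad f$. Our induction blows up only a point. For related arguments,
see Tomari's suggestion recorded in \cite[Rem.~4.2]{Y2} and the
multi-quadratic singularities of \cite{EP}. The modifications in
Proposition \ref{prop:reduce} are Langton's \cite{La}; they are a
standard tool on elliptic surfaces \cite{F2}. The Weierstrass equation
and the modifications at points in Section \ref{sec:ex} are adapted from
\cite[\S8]{Y2}.

The main simplification is in the rank estimate. In
\cite[\S\S5--6]{Y2} it is obtained from a mapping cone, eigensheaves on a
double cover, Harder--Narasimhan and Jordan--H\"older filtrations on
nonreduced curves, and five local cases. Lemmas \ref{lem:compare},
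\ref{lem:scalar} and \ref{lem:count} replace this analysis. No result of
\cite{Y2} is assumed.

\begin{notation}
All schemes are over $\CC$. We write $\hom$ for $\dim\Hom$, and
l.c.i.\ for local complete intersection. Canonical singularities are
normal by definition, and include smooth points.
\end{notation}

\section{Background}\label{sec:back}

\subsection{Deformations of stable sheaves}
For a sheaf $E$ and $f:E\to E(K)$, let $\rho(E,f)$ be the rank of
\[ H^1(\ad f):\Ext^1(E,E)\to\Ext^1(E,E(K)),\qquad
\gamma\mapsto[f,\gamma]=f\gamma-\gamma f. \]

\begin{fact}[\cite{Lau}; see also {\cite[Prop.~4.1]{LS}}]\label{fact:kur}
Let $E$ be stable, and let $f_1,\dots,f_b$ be a basis of
$\Hom(E,E(K))^\circ$. There is a presentation \eqref{eq:formal} in which
the quadratic part of $\sum\lambda_i\Phi_i$ corresponds to the bilinear
form $(\gamma,\gamma')\mapsto\tr([f,\gamma]\gamma')\in H^2(K)=\CC$ on
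$\Ext^1(E,E)$, where $f=\sum\lambda_if_i$.
\end{fact}

By Serre duality this form has rank $\rho(E,f)$.

\subsection{Canonical singularities}

\begin{fact}\label{fact:elkik}
Let $Z$ be an l.c.i.\ scheme of finite type. If an effective Cartier
divisor $P\subset Z$ has canonical singularities, then so does $Z$ in a
neighborhood of $P$.
\end{fact}

This is Elkik's theorem on rational singularities \cite{El}, since a
Gorenstein singularity is rational if and only if it is canonical
\cite[Cor.~5.24]{KM}.

\subsection{Divisors on elliptic surfaces}
By a \emph{component} we mean the reduction $F$ of a closed fiber of
$\pi$. Its multiplicity is $m_F\ge1$. It is an integral curve with
$\omega_F\simeq\sO_F$, and $\tau_F=\sO_F(F)$ has order exactly $m_F$.
Moreover,
\begin{equation}\label{eq:K}
K\sim(d-2)\cf+\sum_i(m_i-1)F_i,\qquad \sO_F(K)\simeq\tau_F^{-1};
\end{equation}
see \cite[III.8, V.12]{BPV}. A divisor $D=\sum k_FF$ is called
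\emph{vertical}, and so is its class. An effective divisor of fiber
degree zero is vertical. For vertical $D$ we have $\chi(\sO(D))=d$ and
\[ \pi_*\sO(D)=\sO_{\PP^1}(\delta(D)),\qquad
\delta(D):=\sum_F\lfloor k_F/m_F\rfloor . \]
Thus $\delta$ depends only on the class of $D$, and
$\delta(D)+\delta(D')\le\delta(D+D')$.

\subsection{Sheaves on the fibers}

\begin{defn}
A torsion-free sheaf $E$ of rank two is \emph{generically stable} if
$c_1(E)$ is vertical and $E_\eta$ has no line subbundle of degree $\ge0$.
A vector bundle $V$ of degree zero on a component is \emph{semistable} if
all its quotients have $\chi\ge0$, or equivalently all its subsheaves
have $\chi\le0$.
\end{defn}

Suppose that $\det E=\sO_X$ and $c_2(E)=c_2$. A saturated subsheaf
$\sO(D)\otimes I_Z$ of $E$ satisfies $D^2\ge-c_2$. Suitability of $H$
therefore has two consequences, both found in \cite{F1,F2}. If
$E\in M(c_2)$, then $E_\eta$ is semistable. Also, $E$ is a member of
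$M(c_2)$ of Case I if and only if it is generically stable.

\begin{lem}\label{lem:basic}
Let $E$ be generically stable.

{\rm(1)} We have $\chi(E)=2d-c_2(E)\le0$.

{\rm(2)} If $0\ne f\in\Hom(E,E(K))^\circ$, then $\det f\ne0$, and every
element of $\Hom(E,E(K))^\circ$ is $f$ times a rational function.
\end{lem}

\begin{proof}
Since $E_\eta$ is stable of degree zero and $K$ is trivial on $X_\eta$,
both $H^0(E)$ and $H^2(E)=\Hom(E,\sO(K))^\vee$ vanish. Riemann--Roch
gives (1).

A nonzero endomorphism of a stable bundle is invertible, so $\det$ is an
anisotropic quadratic form on the $\CC(\PP^1)$-vector space
$\End(E_\eta)$. By Tsen's theorem this space has dimension at most two.
Its traceless part therefore has dimension at most one.
\end{proof}

\section{A criterion for canonical singularities}\label{sec:crit}

\begin{thm}\label{thm:crit}
Let $p$ be a point of a smooth variety $U$, and let
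$g_1,\dots,g_b\in\fm_p^2$ have quadratic parts $q_1,\dots,q_b$. Assume
that every nontrivial linear combination of the $q_i$ has rank at least
$2b+1$. Then, near $p$, the scheme $Z=\{g_1=\dots=g_b=0\}$ has
codimension $b$ and canonical singularities.
\end{thm}

\begin{proof}
We use induction on $n=\dim U$. The case $b=0$ is trivial, so let
$b\ge1$. Then $n\ge2b+1$.

We first show that $P=\{q_1=\dots=q_b=0\}\subset\PP^{n-1}$ has
codimension $b$ and canonical singularities. Take $x\in P$, and use the
affine chart $x+T$, where $T$ is a complement of $\CC x$ in $\CC^n$.
After a linear change of the $q_i$, the differentials of $q_1,\dots,q_k$
at $x$ are independent on $T$, and those of $q_{k+1},\dots,q_b$ vanish
on $T$.

Let $q$ be a nontrivial combination of $q_{k+1},\dots,q_b$. As $q(x)=0$,
the vector $x$ lies in the kernel of $q$. Hence $q(x+y)=q(y)$, and
$q|_T$ has the same rank as $q$. Restriction to a subspace of codimension
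$k$ lowers the rank by at most $2k$. So on the smooth germ
$\{q_1=\dots=q_k=0\}$ at $x$, the quadratic part of $q$ has rank at least
$2(b-k)+1$. This germ has dimension less than $n$, and the induction
hypothesis proves the assertion about $P$.

Now let $\sigma:\widetilde U\to U$ be the blow-up of $p$, and let $e$ be
a local equation of the exceptional divisor. Define
$\widetilde Z\subset\widetilde U$ by the equations $\sigma^*g_i/e^2$. Its
intersection with the exceptional divisor is the scheme $P$, which has
codimension $b+1$ in $\widetilde U$. Thus, near $P$, the scheme
$\widetilde Z$ is an l.c.i.\ of codimension $b$ on which $P$ is a Cartier
divisor. By Fact \ref{fact:elkik}, after shrinking $U$, it has canonical
singularities.

Since $\widetilde Z\setminus P\simeq Z\setminus\{p\}$, the scheme $Z$ is
an l.c.i.\ of dimension $n-b\ge2$ which is normal away from $p$. Hence it
is normal. Adjunction gives
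\[ K_{\widetilde Z}=\sigma^*K_Z+(n-1-2b)P. \]
The coefficient is nonnegative, so $Z$ has canonical singularities.
\end{proof}

\section{The rank of $H^1(\ad f)$ in Case I}\label{sec:rank}

\subsection{Reduction to bundles with semistable fibers}

\begin{lem}\label{lem:compare}
Let $i:E_1\to E_2$ be an inclusion of sheaves with quotient $Q$, and let
$f:E_2\to E_2(K)$ send $E_1$ into $E_1(K)$.

{\rm(1)} If $\Ext^1(E_2,Q)=0$, then $\rho(E_1,f)\ge\rho(E_2,f)$.

{\rm(2)} If $\Hom(E_1,Q(K))=0$, then $\rho(E_2,f)\ge\rho(E_1,f)$.
\end{lem}

\begin{proof}
Consider the map $\Theta:\Ext^1(E_2,E_1)\to\Ext^1(E_1,E_2(K))$ given by
\[ \Theta(\gamma)=[f,i\gamma]\,i=i\,[f,\gamma i]. \]
The two expressions show that $\rk\Theta\le\rho(E_2,f)$ and
$\rk\Theta\le\rho(E_1,f)$.

In (1), the group $\Ext^1(Q,E_2(K))$ also vanishes, by Serre duality.
So $\gamma\mapsto i\gamma$ maps onto $\Ext^1(E_2,E_2)$, and composition
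with $i$ is injective on $\Ext^1(E_2,E_2(K))$. Hence
$\rk\Theta=\rho(E_2,f)$.

In (2), the dual group $\Ext^2(Q,E_1)$ also vanishes. So
$\gamma\mapsto\gamma i$ maps onto $\Ext^1(E_1,E_1)$, and composition with
$i$ is injective on $\Ext^1(E_1,E_1(K))$. Hence
$\rk\Theta=\rho(E_1,f)$.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $E$ be generically stable. There is a generically stable vector
bundle $E'$ with $E'_\eta=E_\eta$ which is semistable on every component,
and such that every $f:E\to E(K)$ induces a map $E'\to E'(K)$ with
$\rho(E,f)\ge\rho(E',f)$. In particular, $b(E')\ge b(E)$.
\end{prop}

\begin{proof}
Every $f$ extends to the vector bundle $E^{\vee\vee}$, and
$E^{\vee\vee}/E$ has finite length. By Lemma \ref{lem:compare}(1) we may
assume that $E$ is locally free.

If $E|_F$ is not semistable, it has a torsion-free quotient $Q_1$ of rank
one with $\chi(Q_1)<0$. The kernel of $E\to Q_1$ is again a generically
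stable vector bundle, and it has larger Euler characteristic. By
Lemma \ref{lem:basic}(1), this can be repeated only finitely often. We
end with a bundle $E'\subset E$ that is semistable on every component.

The sheaf $E/E'$ is filtered by torsion-free rank-one sheaves $Q_j$ on
components, with $\chi(Q_j(K))=\chi(Q_j)<0$. Nonzero subsheaves of
$Q_j(K)$ also have $\chi<0$, so semistability gives $\Hom(E',Q_j(K))=0$.
Therefore $\Hom(E',(E/E')(K))=0$. This shows both that every $f$
preserves $E'$ and that Lemma \ref{lem:compare}(2) applies.
\end{proof}

\subsection{The estimate}
In the rest of this section, $E$ is a generically stable vector bundle
that is semistable on every component, and
$0\ne f\in\Hom(E,E(K))^\circ$. Let $W$ be the bundle of traceless
endomorphisms of $E$.

Let $B$ be the divisorial part of the zero scheme of $f$. Write
$f=\beta\varphi$, where $\beta$ is the equation of $B$ and
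$\varphi\in H^0(W(K-B))$ has finitely many zeros. Then $\varphi$ defines
an exact sequence
\begin{equation}\label{eq:G}
0\longrightarrow\sO(B-K)\xrightarrow{\ \varphi\ }W\longrightarrow
G\longrightarrow0
\end{equation}
with $G$ torsion-free of rank two. By Lemma \ref{lem:basic}(2), the
section
\[ s=\beta\det\varphi\in H^0(\sO(2K-B)) \]
is nonzero. Let $\Delta$ be its divisor. Since $\Delta+B\sim2K$, both
$\Delta$ and $B$ are vertical. The same lemma shows that every section of
$W(K)$ lies in the saturated subsheaf $\sO(B)$. Thus
\begin{equation}\label{eq:b}
b(E)=h^0(\sO(B))=\delta(B)+1.
\end{equation}

\begin{lem}\label{lem:scalar}
We have $\rho(E,f)\ge6d-h^1(G(K)|_\Delta)$.
\end{lem}

\begin{proof}
Traceless $2\times2$ matrices satisfy $\varphi^2=-\det\varphi$ and
$\varphi x+x\varphi=\tr(\varphi x)$. Hence
\[ [\varphi,[\varphi,x]]=-4(\det\varphi)\,x-2\tr(\varphi x)\,\varphi. \]
As $\ad\varphi$ kills $\varphi$, it induces the first arrow in
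\[ G(B-K)\xrightarrow{\ \ad\varphi\ }W\xrightarrow{\ \ad f\ }W(K)
\longrightarrow G(K). \]
By the identity above, the composite is multiplication by $-4s$. It is
injective with cokernel $G(K)|_\Delta$. So the map it induces on $H^1$
has rank at least $h^1(G(K))-h^1(G(K)|_\Delta)$. That map factors through
$H^1(W)\to H^1(W(K))$, which is a direct summand of $H^1(\ad f)$.

Finally, \eqref{eq:G}, Riemann--Roch and Lemma \ref{lem:basic}(1) give
\begin{align*}
h^1(G(K))&\ge\chi(\sO(B))-\chi(W(K))\\
&=d-(3d-4c_2(E))\ge6d.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:count}
We have $h^1(G(K)|_\Delta)\le2\,\delta(\Delta+\sum_iF_i)$.
\end{lem}

\begin{proof}
Let $F$ be a component occurring $k$ times in $\Delta$, and put $m=m_F$
and $\tau=\tau_F$. By \eqref{eq:K}, the sheaf $G(K)|_{kF}$ is filtered by
the sheaves $G|_F\otimes\tau^{-j}$ for $1\le j\le k$. Serre duality on
$F$ gives
\[ h^1(G(K)|_{kF})\le\ell:=\sum_{j=1}^k\hom(G|_F,\tau^j). \]
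Distinct components are disjoint. So it suffices to prove that
$\ell\le2k$ if $m=1$, and that $\ell\le2\lfloor(k+1)/m\rfloor$ if
$m\ge2$.

Suppose that $m=1$, so that $\tau$ is trivial. Choose a smooth point
$x\in F$ with $\varphi(x)\ne0$. Semistability gives
$\Hom(E|_F,E|_F(-x))=0$. As $W$ is self-dual, no nonzero map
$W|_F\to\sO_F$ vanishes at $x$. Hence $\Hom(G|_F,\sO_F)$ embeds in the
dual of the two-dimensional fiber of $G$ at $x$, and $\ell\le2k$.

Suppose that $m\ge2$, so that $F$ is a smooth elliptic curve. By
\cite{At}, $E|_F$ is an extension of two line bundles of degree zero.
Hence $W|_F$ is semistable, with Jordan--H\"older factors
$\sO_F,L,L^{-1}$ for some $L\in\Pic^0(F)$. The map $\varphi|_F$ is
nonzero, and its source is
\[ \sO_F(B-K)\simeq\sO_F(K-\Delta)\simeq\tau^{-k-1}. \]
So $\tau^{-k-1}$ is one of the three factors, and $G|_F$ is an extension
of the other two. The number $\hom(G|_F,\tau^j)$ is at most the number of
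these two factors that are isomorphic to $\tau^j$.

If $m\mid k+1$, each factor equals $\tau^j$ for at most $(k+1)/m$ values
of $j\in[1,k]$. Otherwise $\tau^{-k-1}$ is nontrivial, so the two factors
are $\sO_F$ and $\tau^{k+1}$. Each of these equals $\tau^j$ for exactly
$\lfloor k/m\rfloor$ values of $j\in[1,k]$. The bound follows in both
cases.
\end{proof}

\begin{prop}\label{prop:estimate}
We have $\rho(E,f)\ge2b(E)+2(d+3-\Lambda)$.
\end{prop}

\begin{proof}
By \eqref{eq:K}, $\delta(2K+\sum F_i)=2d-4+\Lambda$. Since
$\Delta+B\sim2K$, the superadditivity of $\delta$ and \eqref{eq:b} give
\[ \delta\Bigl(\Delta+\sum F_i\Bigr)\le2d-4+\Lambda-\delta(B)
=2d-3+\Lambda-b(E). \]
Now combine Lemmas \ref{lem:scalar} and \ref{lem:count}.
\end{proof}

\section{Singular points of $M(c_2)$ in Case I}\label{sec:sing}

\begin{thm}\label{thm:rank}
Let $E\in M(c_2)$ be of Case I. Every nonzero
$f\in\Hom(E,E(K))^\circ$ satisfies
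$\rho(E,f)\ge2b(E)+2(d+3-\Lambda)$. If $\Lambda\le d+2$, then $M(c_2)$ is
an l.c.i.\ with canonical singularities near $E$.
\end{thm}

\begin{proof}
The inequality follows by applying Proposition \ref{prop:estimate} to the
bundle $E'$ of Proposition \ref{prop:reduce}. By Fact \ref{fact:kur}, it
is the inequality of Theorem \ref{thm:main}(1).

Write $\sO_{M(c_2),E}=S/I$, where $(S,\fm)$ is the local ring of a point
on a smooth $n$-dimensional variety. The isomorphism \eqref{eq:formal}
lifts to an isomorphism $\widehat S\simeq\CC[[t_1,\dots,t_n]]$ carrying
$I\widehat S$ to $(\Phi_1,\dots,\Phi_b)$. Since
$I/\fm I=I\widehat S/\fm I\widehat S$, we can choose generators
$g_1,\dots,g_b$ of $I$ with
$g_i-\Phi_i\in\fm I\widehat S\subset\fm^3\widehat S$. They have the same
quadratic parts as the $\Phi_i$. If $\Lambda\le d+2$, then
Theorem \ref{thm:crit} applies to them.
\end{proof}

\section{Some surfaces with two multiple fibers}\label{sec:two}

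The principal application in \cite{Y2} rests on the next statement,
which is \cite[Thm.~7.1(i)]{Y2}. It too has a short proof. The Kodaira
dimension of $M(c_2)$ is obtained there by combining it with a separate
computation of the $K$-dimension, which we do not revisit.

\begin{prop}
Suppose that $d=1$, $\Lambda=2$, $m_1=2$ and $m_2\ge3$. Then every
obstructed $E\in M(c_2)$ is of Case I. Consequently, $M(c_2)$ has only
canonical singularities.
\end{prop}

\begin{proof}
Here $K\sim F_1-F_2$, and the only member of $|2K|$ is $(m_2-2)F_2$. Let
$V=E^{\vee\vee}$, and let $f:V\to V(K)$ be nonzero and traceless. If $E$
is not of Case I, there is a saturated subsheaf $\sO(D)\subset V$ with
$D\cdot\cf=0$. When $\det f=0$ we take $\sO(D)=\ker f$, which has fiber
degree zero because $E_\eta$ is semistable.

Every section of $\sO(K\pm2D)$ vanishes on $F_1$. Indeed, if there is a
nonzero section, its divisor is vertical, so $\chi(\sO(D))=1$. Then $D$
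or $K-D$ is effective, and the class of $D$ is vertical. Hence
$\sO_{F_1}(K\pm2D)\simeq\tau_{F_1}$, which has no sections.

If $\det f=0$, then $f$ induces a nonzero map $V/\sO(D)\to\sO(D+K)$, and
so a nonzero section of $\sO(K+2D)$. Thus
$(K+2D)\cdot H\ge F_1\cdot H>K\cdot H$, contradicting stability.

If $\det f\ne0$, then $\det f$ has no zero on $F_1$. The composite
$\sO(D)\to V\to V(K)\to\sO(K-D)$ vanishes on $F_1$. So $f|_{F_1}$
preserves the line subbundle spanned by $\sO_{F_1}(D)$. It acts there by
a section of $\sO_{F_1}(K)\simeq\tau_{F_1}$, that is, by zero. This is
again a contradiction.
\end{proof}

\section{Examples of singular points}\label{sec:ex}

We use the existence of algebraic logarithmic transforms.

\begin{fact}[{\cite[Thms.~I.6.7, I.6.12]{FM}, \cite[V.13]{BPV}}]
\label{fact:log}
Let $J\to\PP^1$ be a relatively minimal elliptic surface with a section
and $\chi(\sO_J)=d>0$. Let $J_{p_1},\dots,J_{p_\Lambda}$ be distinct
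smooth fibers, and let $\xi_i\in J_{p_i}$ have order $m_i$. There is a
projective elliptic surface $X$ with Jacobian $J$ and $\chi(\sO_X)=d$
which has the following local form. Away from the $p_i$, it is isomorphic
to $J$ locally on the base. Over a disc with coordinate $t$ centered at
$p_i$, it is the quotient of the pull-back of $J$ under $t=w^{m_i}$ by
\[ (w,z)\mapsto(e^{2\pi\sqrt{-1}/m_i}w,\ z+\xi_i), \]
where $\xi_i$ is extended to a torsion section.
\end{fact}

By \eqref{eq:K}, the condition $\kappa(X)=1$ reads
\begin{equation}\label{eq:kappa}
d-2+\sum_i(1-1/m_i)>0.
\end{equation}

\begin{prop}\label{prop:exist}
Let $d\ge1$ and $m_1,\dots,m_\Lambda\ge2$ satisfy \eqref{eq:kappa} and
$\Lambda\le6d$. There is a surface $X$ as in Setting \ref{stng}, with
these invariants, such that $M(c_2)$ contains an obstructed sheaf of
Case I for every $c_2\gg0$ and every $c_2$-suitable $H$.
\end{prop}

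If $\Lambda\le d+2$, these sheaves are singular points, because the
$\Phi_i$ are nonzero by Theorem \ref{thm:main}(1).

\begin{proof}
\emph{The surface.} Put $e=\max(1,\lceil\Lambda/2\rceil)$. The hypotheses
give $e\le3d$ and $e\le d-2+\Lambda$. Choose binary forms $u,v$ of
degrees $3d-e$ and $2e$ with $uv$ square-free, and choose $\Lambda$ zeros
$p_1,\dots,p_\Lambda$ of $v$. For a general form $a$ of degree $4d$,
define
\[ J:\quad y^2=x^3+ax+u^2v. \]
The form $a$ is prime to $uv$. The discriminant $4a^3+27u^4v^2$ is
square-free, as one sees by rescaling $a$, because a general fiber of the
map $a^3/u^4v^2:\PP^1\to\PP^1$ is reduced. So all singular fibers of $J$
have type $I_1$, and the fibers over the zeros of $uv$ are smooth. Choose
$\xi_i\in J_{p_i}$ of order $m_i$ with $\xi_i\ne(0,0)$, and take $X$ from
Fact \ref{fact:log}.

\emph{The bundle.} Let $C$ be the double cover $w^2=v$ of $\PP^1$, with
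involution $\iota$. Let $\nu:Y\to X$ be the normalization of
$X\times_{\PP^1}C$. The point $P=(0,uw)$ of $J(\CC(C))$ satisfies
$\iota P=-P\ne P$. By Tsen's theorem, it is the class of a line bundle of
degree zero on the generic fiber of $Y\to C$. Extend this line bundle to
a reflexive sheaf $L$ on $Y$. Then $E=\nu_*L$ is reflexive, hence locally
free.

Over $\CC(C)$, the bundle $E_\eta$ is the sum of the line bundles $P$ and
$-P$, neither of which is $\iota$-invariant. So $E_\eta$ is stable with
trivial determinant, and we can write $\det E=\sO(\sum k_FF)$.

We have $K\sim(d-2+\Lambda)\cf-\sum F_i$, and $w$ vanishes on each
$\nu^*F_i$ because $v$ vanishes on $2F_i$. Any nonzero form $h$ of degree
$d-2+\Lambda-e$ therefore gives an anti-invariant section $hw$ of
$\nu^*\sO(K)$. Multiplication by $hw$ is a nonzero traceless map
$f:E\to E(K)$.

\emph{The determinant.} If $F=F_i$ and $m_i=2$, then $k_F$ is even. To
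see this, note that $\nu$ is \'etale near $F$ and restricts to the
quotient map $J_{p_i}\to F=J_{p_i}/\langle\xi_i\rangle$. The line bundle
$\tau_F$ is nontrivial and pulls back to the trivial bundle, so
$\det\nu_*\sO_{J_{p_i}}=\tau_F$. Hence
\[ \tau_F^{k_F}=\det E|_F=\Nm(L|_{J_{p_i}})\otimes\tau_F. \]
By continuity, $L|_{J_{p_i}}$ has class $(0,0)$. This point is not in
$\{0,\xi_i\}$, so the norm is nontrivial. Thus $k_F$ is even.

If $m_F\ne2$, then $\det f|_F\in H^0(\tau_F^{-2})$ is constant for
$m_F=1$ and zero for $m_F\ge3$. So $f|_F$ has an eigenvalue, and $E|_F$
has an $f$-invariant torsion-free quotient of rank one. The kernel of the
map from $E$ to this quotient is an $f$-invariant bundle, for which $k_F$
is smaller by one. In this way we make every $k_F$ even. A twist by a
vertical divisor then gives $\det E=\sO_X$.

\emph{The second Chern class.} At a point where $E$ is locally free,
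choose a one-dimensional $f$-invariant quotient of the fiber of $E$. The
kernel is preserved by $f$, has the same determinant and generic fiber,
and has second Chern class larger by one. Repeating this gives obstructed
generically stable sheaves for all large $c_2$.
\end{proof}

\begin{exmp}\label{ex:sharp}
Take $d=1$, $\Lambda=4$ and all $m_i=2$ in this construction. Then $e=2$,
the forms $u$ and $h$ are linear, and $\nu$ is \'etale. Since the
$k_{F_i}$ are even, $\det\nu_*L$ is a multiple of $\cf$. After twisting
$L$ by a line bundle from $C$, the bundle $E=\nu_*L$ has trivial
determinant. Varying $h$ shows that $b(E)\ge2$.

The fibers of $Y\to C$ are integral, and the restriction of $L$ to the
fiber over $c$ has class $P(c)$. This is never the origin, so $L$ has no
cohomology. Thus $\chi(E)=0$ and $E\in M(2)$.

Put $A=L\otimes\iota^*L^{-1}$. Then $\sEnd E=\nu_*\sO_Y\oplus\nu_*A$, and
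$\ad f$ acts by $0$ on the first summand and by $2hw$ on the second. We
have $\chi(\sEnd E(K))=-4$ and $\chi(\nu^*\sO(K))=2$, so
$\chi(A\otimes\nu^*\sO(K))=-6$. As $2P\ne0$, the groups $H^0$ and $H^2$
vanish for both $A$ and $A\otimes\nu^*\sO(K)$. Hence
$h^1(A\otimes\nu^*\sO(K))=6$.

Now take $h=u$. As a section of $\nu^*\sO(K)$, the product $uw$ vanishes
exactly on the two smooth fibers of $Y$ over the zero of $u$, to order
one. There $P=(0,0)$ has order two, so $A$ is trivial on both fibers. The
cokernel of $H^1(A)\to H^1(A\otimes\nu^*\sO(K))$ therefore has dimension
two, and $R=\rho(E,f)=4$.

Theorem \ref{thm:main}(1) now forces $b=2$, and it holds with equality.
So $E$ is a singular point of Case I with $R=2b$, although
$\Lambda=d+3\le7(d+2)/4$.
\end{exmp}

\end{document}
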